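\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ball}{\overline{B}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A criterion for cylinder absolute winning on solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a surjective affine transformation of a $\cP$-solenoid of any dimension, where $\cP$ is any set of primes. We determine the cosets $Z$ of closed subgroups for which the points whose orbit closure misses $Z$ form a cylinder absolute winning (CAW) set. If $Z$ is a point, this happens exactly when $A$ is not minimal. Any countably many of these winning sets have a CAW intersection, of the largest possible winning dimension. This removes the finite generation hypothesis and the restriction to dimension one from a theorem of Singhal. For infinite $\cP$, the corresponding statement for Schmidt's game is false. When the intersection does not have full Haar measure, we find its Hausdorff measure for every gauge function.
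\end{abstract}

\section{Introduction}\label{S:intro}

Fix a set $\cP$ of primes, finite or infinite, and an integer $n\ge1$. Put $R=\Z[1/p\mid p\in\cP]$ and
\[
X=\R^n\times\prod{}^{\prime}_{p\in\cP}\,\Q_p^n,\qquad \Sigma=X/\Delta(R^n),
\]
where the product is restricted with respect to the subgroups $\Z_p^n$ and $\Delta$ is the diagonal embedding. The compact connected group $\Sigma$ is the \emph{$\cP$-solenoid} of dimension $n$. It is called \emph{full} if $\cP$ contains every prime. Its characters $x\mapsto\pair{\xi}{x}\in\T=\R/\Z$ are indexed by row vectors $\xi\in R^n$. Those which vanish on a closed subgroup $H$ form the group $H^\perp$.

By an \emph{affine transformation} of $\Sigma$ we always mean a surjective one:
\[
Ax=Mx+a,\qquad M\in\operatorname{Mat}_n(R),\quad\det M\ne0,\quad a\in\Sigma .
\]
It is \emph{minimal} if all its forward orbits are dense. For $Z\subset\Sigma$ we study the set
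\[
E(A,Z)=\big\{x\in\Sigma\ \big|\ \overline{\{A^kx\mid k\ge0\}}\cap Z=\varnothing\big\}.
\]

Singhal~\cite{Sin} introduced the cylinder absolute game in order to show that such sets are large. The game has a parameter $0<\beta<1/3$, and a set is \emph{cylinder absolute winning} (CAW) if it is winning for all small $\beta$. The rules are recalled in \S\,\ref{S:games}. His main theorem~\cite[Theorem~1.1]{Sin} concerns $n=1$ and a sequence $(A_j)$ of affine transformations subject to two hypotheses: no $A_j$ is a non-zero translation, and the linear parts lie in one finitely generated subring of $\Q$. It provides a CAW set of points whose $A_j$-orbit closures contain no periodic orbit of any $B\in R\setminus\{\pm1\}$. The second hypothesis excludes, for instance, the family of all automorphisms of the full solenoid. It is imposed because the strategy used there needs $\beta<1/p$ in order to act on the $p$-adic coordinate.

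We dispense with the second hypothesis, replace the first by a necessary and sufficient one, and allow all dimensions and larger targets. Call a character $\xi$ \emph{periodic} for $A$ if there is $m\ge1$ with $\pair{\xi}{A^mx}=\pair{\xi}{x}$ for all $x$. Call it \emph{expanding} if $M$ has an eigenvalue other than a root of unity on the span of $\xi,\xi M,\xi M^2,\dots$. If $Z=y+H$ is a coset of a closed subgroup, we say that the pair $(A,Z)$ is \emph{admissible} when $H^\perp$ contains a non-zero character which is periodic or expanding.

\begin{theorem}\label{Th:main}
Let $\cP$ and $n$ be arbitrary.
\begin{enumerate}
\item For any sequence of admissible pairs $(A_j,Z_j)$, the set
\[
F=\bigcap_{j\in\N}E(A_j,Z_j)
\]
is cylinder $\beta$-absolute winning for every $0<\beta<1/3$.
\item If $(A,Z)$ is not admissible, then $E(A,Z)$ lies in a countable union of cosets of proper closed subgroups and is not CAW.
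\item For any $y\in\Sigma$, the pair $(A,\{y\})$ is admissible if and only if $A$ is not minimal.
\end{enumerate}
\end{theorem}

The following consequence contains Singhal's theorem.

\begin{corollary}\label{C:main}
Let $Y\subset\Sigma$ be countable and let $(A_j)$ be a sequence of affine transformations. Suppose either that $n=1$ and no $A_j$ is a minimal translation, or that $n$ is arbitrary and no linear part has a root of unity as an eigenvalue. Then there is a set $F$, cylinder $\beta$-absolute winning for every $0<\beta<1/3$, such that
\[
\overline{\{A_j^kx\mid k\ge0\}}\cap(y+H)=\varnothing
\]
for all $x\in F$, $j\in\N$, $y\in Y\cup\{0\}$ and all proper closed subgroups $H$. In particular, these orbit closures contain no periodic point of any endomorphism $B$ with $B^m\ne I$ for all $m\ge1$.
\end{corollary}

Minimal translations have to be excluded, since their orbit closures are all of $\Sigma$.

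We can also say exactly how large $F$ is. For $0<r<1$, let $L(r)$ be the least common multiple of the prime powers $p^m<1/r$ with $p\in\cP$, or $1$ if there are none. In the metric of \S\,\ref{S:sol}, a small ball of radius $r$ has Haar measure proportional to
\[
V(r)=\big(r/L(r)\big)^n .
\]
A \emph{gauge function} is a non-decreasing function $f$ on $[0,\infty)$ which is positive away from $0$ and satisfies $f(0)=\lim_{r\to0}f(r)=0$. We write $\cH^f$ for the associated Hausdorff measure and put
\[
\kappa(f)=\liminf_{r\to0}\frac{\log\big(f(r)/V(r)\big)}{\log(1/r)} .
\]

\begin{theorem}\label{Th:measure}
Let $F$ be as in Theorem~\ref{Th:main}(1), with $Z_j=y_j+H_j$. If each $H_j^\perp$ contains a non-zero character periodic for $A_j$, then $F$ has full Haar measure. Otherwise, for every gauge function $f$ and every non-empty open set $U\subset\Sigma$,
\[
\cH^f(F\cap U)=\begin{cases}\infty&\text{if }\kappa(f)>0,\\ 0&\text{if }\kappa(f)\le0.\end{cases}
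\]
\end{theorem}

The winning strategy is constructed in \S\,\ref{S:games} and applied to orbits in \S\,\ref{S:orbits}. The last section treats Schmidt's game, incompressibility and Theorem~\ref{Th:measure}.

\subsection{Comparison with earlier work}

For tori, that is for $\cP=\varnothing$, much is known. Dani~\cite{Dan} proved that $E(M,\{y\})$ is Schmidt winning for semisimple $M$ and rational $y$. Broderick, Fishman and Kleinbock~\cite{BFK} removed both restrictions and treated lacunary sequences of real matrices. Broderick, Fishman and Simmons~\cite[Theorem~4.1]{BFS} obtained hyperplane absolute winning for such sequences. Applied to the rows $\xi M^k$, their theorem yields the toral case of Theorem~\ref{Th:main}(1), for which we claim no novelty. An, Guan and Kleinbock~\cite{AGK} deal with affine maps of homogeneous spaces of Lie groups, and with submanifolds transversal to the directions of fastest expansion. The algebraic description of minimality in Theorem~\ref{Th:main}(3) is classical in substance; see Hahn~\cite{Hah} and Hoare and Parry~\cite{HP}.

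For $\cP\ne\varnothing$, the strongest earlier winning result on orbits known to us is that of~\cite{Sin}. Chen and Haynes~\cite{CH} later showed that badly approximable points are Schmidt winning when $n=1$ and $\cP$ is finite. Their parameter is $\min_{p\in\cP}p^{-2}$, so it too deteriorates as the primes grow. For Schmidt's game some such deterioration is unavoidable in our problem: whenever $\cP$ is infinite, the set $F$ of Theorem~\ref{Th:main} can fail to be Schmidt winning (Proposition~\ref{P:schmidt}). Nor can Theorem~\ref{Th:main}(1) be deduced from the case of a single map by a general intersection property. Such a property is stated without proof in~\cite[Proposition~3.1]{Sin}, but it fails when $\cP$ is the set of all primes (Proposition~\ref{P:fail}).

Our proof therefore uses a single strategy for the whole family. Its main new ingredient is a timetable which reserves, for each place, scales at which that place can be used, with no clashes among the infinitely many places. A second ingredient, Lemma~\ref{L:char}, allows us to avoid a whole level set of a character. Such a set locally contains all the $p$-adic directions, and these may be the directions of fastest expansion.

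As to size, \cite{Sin} shows that CAW sets have full Hausdorff dimension when $\cP$ is finite or consists of the primes in an arithmetic progression, and gives a sufficient condition for $\cH^f$ to be positive on them. Theorem~\ref{Th:measure} covers every $\cP$ and every $f$. It is in the spirit of Simmons' work~\cite{Sim} on the Hausdorff measures of sets of badly approximable matrices.

\section{Metric, measure and characters on solenoids}\label{S:sol}

A \emph{place} is an element $v$ of $\cP\cup\{\infty\}$, and $\Q_\infty=\R$. For rows and columns alike, $|\cdot|_\infty$ is the Euclidean norm and $|\cdot|_p$ is the maximum norm. Put $w_\infty=1$ and $w_p=p$. As in~\cite{Sin}, we give $X$ the translation invariant metric
\[
d(x,z)=\sup_v\, w_v^{-1}|x_v-z_v|_v
\]
and $\Sigma$ the quotient metric. Distinct points of $\Delta(R^n)$ are at distance at least $1$, so the projection $X\to\Sigma$ is isometric on balls of radius less than $1/4$. A matrix in $\mathrm{GL}_n(\Q)$ acts on $X$ as a bi-Lipschitz map, since it lies in $\mathrm{GL}_n(\Z_p)$ for almost all $p$. In particular, affine transformations of $\Sigma$ are Lipschitz.

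The closed ball $\ball(x,r)\subset X$ is defined by the independent conditions $|z_v-x_v|_v\le w_vr$. For $r<1$ it is compact, and
\begin{equation}\label{E:ball}
\ball(0,r)=\{|z_\infty|_\infty\le r\}\times K_r,\qquad K_r=L(r)\prod_{p\in\cP}\Z_p^n .
\end{equation}
Indeed, the least $m\ge0$ with $p^{-m}\le pr$ is the largest $m$ with $p^m<1/r$. Let $\nu$ denote the Haar measure on $X$ which gives mass one to the fundamental domain $[0,1)^n\times\prod_p\Z_p^n$, and also the induced measure on $\Sigma$. By~\eqref{E:ball}, a ball of radius $r<1$ in $X$ has measure $\omega_nV(r)$, where $\omega_n$ is the volume of the Euclidean unit ball.

Let $\{\cdot\}_p:\Q_p\to\Z[1/p]/\Z$ be the $p$-adic fractional part, a homomorphism with kernel $\Z_p$. The standard identification of $R^n$ with the dual of $\Sigma$ is
\begin{equation}\label{E:pair}
\pair{\xi}{x}=\xi x_\infty-\sum_{p\in\cP}\{\xi x_p\}_p\pmod 1 .
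\end{equation}
Thus $\pair{\xi}{Mx}=\pair{\xi M}{x}$. We write $\|t\|$ for the distance from $t\in\T$ to $0$. The \emph{height} of $\xi\ne0$ is $h(\xi)=\max_v|\xi|_v\ge1$.

Call a set $Y\subset\Sigma$ \emph{thin}, with exponent $c>0$, if its closed $r$-neighbourhood satisfies $\nu(Y^{(r)})=O(r^c)$ as $r\to0$.

\begin{lemma}\label{L:thin}
Every level set of a non-zero character is thin with exponent $1$. If $Y$ is thin with exponent $c$ and $\kappa(f)<c$, then $\cH^f(Y)=0$.
\end{lemma}

\begin{proof}
If $d(x,0)\le r<1/h(\xi)$, then $|\xi x_p|_p<p$, so that $\xi x_p\in\Z_p$, for every $p\in\cP$. Hence $\|\pair{\xi}{x}\|\le|\xi|_\infty r$. The first claim follows because $\xi$ maps $\nu$ to Lebesgue measure on $\T$.

For the second, tile the fundamental domain by products of a cube of side $1/\lceil\sqrt n/r\rceil$ and a coset of $K_r$. Each tile has diameter at most $r$ and measure at least $(2\sqrt n)^{-n}V(r)$. The tiles which meet $Y$ lie in $Y^{(r)}$, so there are $O(r^c/V(r))$ of them. Since $\kappa(f)<c$, we have $\liminf_{r\to0}r^cf(r)/V(r)=0$.
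\end{proof}

\section{Games with infinitely many places}\label{S:games}

In Schmidt's $(\alpha,\beta)$-game~\cite{Sch}, Bob and Alice alternately choose nested closed balls, Bob first. Alice multiplies the radius by $\alpha$ and Bob multiplies it by $\beta$. Alice wins if the limit point lies in a given target set. That set is \emph{Schmidt winning} if, for some $\alpha\in(0,1)$, she can win for all $\beta\in(0,1)$. McMullen~\cite{McM} introduced the \emph{strong} game, in which these ratios are only lower bounds, and the \emph{absolute} game, in which Alice deletes a ball instead of choosing one. She deletes neighbourhoods of hyperplanes in~\cite{BFKRW} and of more general closed sets in~\cite{FSU}.

In our setting, a \emph{cylinder at the place $v$ of radius $\varepsilon$} is a set
\[
\{x\in X\mid |\ell x_v-c|_v<w_v\varepsilon\},\qquad \ell\in\Q_v^n,\quad|\ell|_v=1,\quad c\in\Q_v ,
\]
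where $\ell$ is a row vector. For $n=1$ these are the cylinders of~\cite{Sin}, and for $\cP=\varnothing$ they are the hyperplane neighbourhoods of~\cite{BFKRW}.

Let $0<\beta<1/3$. Bob opens the \emph{cylinder $\beta$-absolute game} with a closed ball $B_0\subset X$. At turn $i\ge0$ his current ball is $B_i$, of radius $r_i$. Alice deletes a cylinder $C$ of radius at most $\beta r_i$, and Bob chooses a closed ball $B_{i+1}\subset B_i\setminus C$ of radius $r_{i+1}\ge\beta r_i$. As in~\cite{KL,Sin}, Alice loses if she leaves him without a legal move. Otherwise she wins when $\bigcap_iB_i$ meets the target set $F$. If she has a winning strategy, $F$ is \emph{cylinder $\beta$-absolute winning}. It is CAW if this holds for all $\beta$ in some interval $(0,\beta_0)$ with $0<\beta_0\le1/3$, and the largest such $\beta_0$ is its \emph{winning dimension}. Every notion of this section is applied to a subset of $\Sigma$ through its preimage in $X$.

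The $p$-adic projection of Bob's ball shrinks only when the radius passes a power of $p$. If $p$ is much larger than $1/\beta$, then at most turns any cylinder at $p$ which meets $B_i$ would leave him without a move. The next lemma identifies turns at which Alice can act, and says how much she can achieve in one of them.

\begin{lemma}\label{L:move}
Fix $0<\beta<1/3$ and a place $v$. There is $J=J(v,\beta,n)\ge2$ such that the following hold for every closed ball $B=\ball(x,r)$.
\begin{enumerate}
\item Suppose that $v=\infty$, or that $v=p$ and $(\beta r,r]$ contains a power of $p$. Then deleting any cylinder at $v$ of radius $\beta r$ leaves Bob a legal move.
\item Given $N$ cylinders at $v$ of radius at most $\beta r/2$ which meet $B$, some cylinder at $v$ of radius $\beta r$ contains the intersections with $B$ of at least $N/J$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the cylinder be given by $\ell$ and $c$. If $v=\infty$, move $x_\infty$ a distance $(1-\beta)r$ away from the hyperplane $\ell z_\infty=c$, along a normal. The ball of radius $\beta r$ about the new point lies in $B$, and on it $|\ell z_\infty-c|\ge(1-2\beta)r>\beta r$.

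If $v=p$, let $\tau\in(\beta r,r]$ be a power of $p$. On $B$ the form $\ell z_p$ takes two values at distance $p\tau$ from each other. So some $z\in B$, differing from $x$ only at $p$, has $|\ell z_p-c|_p\ge p\tau$. On $\ball(z,\beta r)\subset B$ the form varies by at most $p\beta r<p\tau$. By the ultrametric inequality this ball misses the cylinder.

(2) Choose $u\in\Q_v$ with $|u|_v$ as large as possible subject to $|u|_v\le w_vr$. Then $|z_v-x_v|_v\le|u|_v$ on $B$. Write each of the given cylinders as
\[
|\ell(z_v-x_v)-uc|_v<w_v\varepsilon,\qquad\varepsilon\le\beta r/2 .
\]
As it meets $B$, we have $|c|_v\le2$. (For $v=p$ we get $|uc|_p\le pr$, hence $|c|_p\le1$.) Divide the compact set of pairs $(\ell,c)$ with $|\ell|_v=1$ and $|c|_v\le2$ into $J$ classes, within each of which $|\ell-\ell'|_v+|c-c'|_v\le\beta/2$. Some class accounts for at least $N/J$ cylinders. Fix $(\ell',c')$ in this class. If $z\in B$ lies in any of those cylinders, then
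\[
|\ell'(z_v-x_v)-uc'|_v<w_v\beta r/2+|u|_v\beta/2\le w_v\beta r.\qedhere
\]
\end{proof}

Different places may ask for the same turn. We prevent this by fixing a timetable before play begins.

\begin{lemma}\label{L:time}
Let $0<\beta<1/3$. There are pairwise disjoint infinite sets $\cT_{v,j}\subset(0,1)$, indexed by the places $v$ and by $j\in\N$, such that
\begin{enumerate}
\item $\tau/\tau'>1/\beta$ for any two elements $\tau>\tau'$ of their union $\cT$;
\item for each $(v,j)$, the ratios of consecutive elements of $\cT_{v,j}$ are bounded;
\item $\cT_{p,j}$ consists of powers of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the places as $v_1,v_2,\dots$. Put $q_i=p$ if $v_i=p$, and $q_i=6$ if $v_i=\infty$. Let $b=\log(1/\beta)$, and let $s_i>2^{i+2}b$ be an integer multiple of $\log q_i$. By unique factorization, $s_i/s_k$ is irrational for $i\ne k$. Define
\[
G_i=\{m\in\N\mid\operatorname{dist}(ms_i,s_k\Z)>b\text{ for all }k<i\}.
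\]
Irrational rotations are uniquely ergodic. Hence, for each $k<i$, the proportion of $m$ in a block of $N$ consecutive integers with $\operatorname{dist}(ms_i,s_k\Z)\le b$ tends to $2b/s_k$ as $N\to\infty$, uniformly in the position of the block. These finitely many limits add up to less than $1/2$. So every sufficiently long block meets $G_i$.

The sets $\{e^{-ms_i}\mid m\in G_i\}$ are therefore disjoint, their union satisfies (1), and each has bounded consecutive ratios. List the $i$-th set in decreasing order, and let $\cT_{v_i,j}$ consist of the terms whose position is congruent to $2^{j-1}$ modulo $2^j$.
\end{proof}

We call $F\subset X$ \emph{tame} if there are a finite set $S$ of places and a number $D$ with the following property. For every $\Lambda\ge1$ there are sets $O_k\subset X$, places $v_k\in S$ and positive numbers $\rho_k\to0$ such that
\begin{enumerate}
\item[(T1)] each interval $[t,2t]$ contains $\rho_k$ for at most $D$ indices $k$;
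\item[(T2)] the intersection of $O_k$ with any closed ball of radius at most $\rho_k$ lies in a cylinder at $v_k$ of radius $\rho_k/\Lambda$;
\item[(T3)] every point which lies in only finitely many $O_k$ belongs to $F$.
\end{enumerate}
It is essential that $D$ does not depend on $\Lambda$. Let $\cW$ be the class of sets which contain a countable intersection of tame sets. The tame sets may have different $S$ and $D$. Clearly $\cW$ is closed under countable intersections.

\begin{theorem}\label{Th:game}
Every member of $\cW$ is cylinder $\beta$-absolute winning for all $0<\beta<1/3$.
\end{theorem}

Within each line of the timetable, Alice will remove a fixed proportion of a batch of obstacles at every move. This device is taken from~\cite{BFK}, where it is credited to Moshchevitin. For its adaptation to absolute games, compare~\cite{BFS} and~\cite[Appendix~C]{FSU}.

\begin{proof}
Let $F_j$, $j\in\N$, be tame with data $S_j,D_j$. Fix $\beta$, the timetable of Lemma~\ref{L:time} and Bob's first ball. Discard from $\cT$ the finitely many elements larger than $r_0$.

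The \emph{turn of} $\tau\in\cT$ is the first $i$, if there is one, with $\beta r_i<\tau$. At that turn
\begin{equation}\label{E:turn}
\beta r_i<\tau\le r_i ,
\end{equation}
because either $i=0$ or $r_i\ge\beta r_{i-1}\ge\tau$. By Lemma~\ref{L:time}(1), distinct elements of $\cT$ have distinct turns. If $\tau\in\cT_{v,j}$, then by Lemma~\ref{L:move}(1) Alice may safely delete any cylinder at $v$ of radius $\beta r_i$ at its turn.

Whenever no other move is prescribed below, she makes the \emph{default move}: she deletes a real cylinder of radius $\beta r_i$ whose hyperplane passes through the centre of $B_i$. This forces $r_{i+1}\le r_i/2$. It follows that $r_i\to0$. Indeed, if the non-increasing sequence $(r_i)$ had a positive limit, only finitely many elements of $\cT$ would have a turn, and all later moves would be default moves. So every element of $\cT$ has a turn, and $\bigcap_iB_i$ is a single point $x$.

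Fix $j$. Let $\gamma\ge2$ bound the consecutive ratios in $\cT_{v,j}$ for all $v\in S_j$, and let $J$ be the largest of the constants $J(v,\beta,n)$, $v\in S_j$. Choose $m\in\N$ with
\begin{equation}\label{E:m}
(1-1/J)^mD_j(1+m\log_2\gamma)<1 .
\end{equation}
Take $O_k,v_k,\rho_k$ from the definition of tameness of $F_j$, with $\Lambda=2\gamma^{2m}/\beta^2$.

Now fix $v\in S_j$ and write $\cT_{v,j}=\{\tau_1>\tau_2>\cdots\}$. For $b\ge1$, the turns of $\tau_{bm+1},\dots,\tau_{bm+m}$ are devoted to the indices in
\[
I_b=\{k\mid v_k=v,\ \ \tau_{bm+1}/\beta\le\rho_k<\tau_{(b-1)m+1}/\beta\}.
\]
By (T1), $|I_b|\le D_j(1+m\log_2\gamma)$. Let $B$ be Bob's ball at the turn of $\tau_{bm+1}$. By~\eqref{E:turn}, its radius is less than $\rho_k$ for each $k\in I_b$. By (T2), $B\cap O_k$ lies in a cylinder $C_k$ at $v$ of radius
\[
\frac{\rho_k}{\Lambda}\le\frac{\gamma^{2m}\tau_{bm+m}}{\beta\Lambda}=\frac{\beta\tau_{bm+m}}2 .
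\]
This is at most $\beta r_i/2$ at each of the $m$ turns in question. At each of them, Alice applies Lemma~\ref{L:move}(2) to those $C_k$, $k\in I_b$, which still meet Bob's ball, and deletes the resulting cylinder. If there are none, she makes the default move. Each such turn multiplies the number of remaining $C_k$ by at most $1-1/J$. By~\eqref{E:m}, none remains after the last one. Thus $x\notin O_k$ for $k\in I_b$.

The instructions for different triples $(j,v,b)$ concern different turns, so together they define a strategy. For a fixed $j$, the set $S_j$ is finite and $\rho_k\to0$, so all but finitely many $k$ belong to some $I_b$ for some $v\in S_j$. By (T3), $x\in F_j$ for every $j$.
\end{proof}

The class $\cW$ cannot be replaced in our arguments by the class of all CAW sets.

\begin{proposition}\label{P:fail}
Let $n=1$ and let $\cP$ be the set of all primes. There are two CAW subsets of $X$ of winning dimension $1/3$ whose intersection is not cylinder $\beta$-absolute winning for any $\beta$.
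\end{proposition}

\begin{proof}
By the prime number theorem we can choose primes $p_1<q_1<p_2<q_2<\cdots$ with $q_k/p_k\to1$ and $p_{k+1}/p_k\to\infty$. Let $F$ be the set of $x$ with $|x_{p_k}|_{p_k}=1$ for all large $k$, and define $F'$ in the same way using the $q_k$.

Fix $\beta$. To win on $F$, Alice uses the numbers $1/p_k$, for large $k$, as her timetable. At the turn of $1/p$, where $p=p_k$, we have $1/p<\beta\le p\beta r_i<1$. So the cylinder $|x_p|_p<p\beta r_i$ is the set $x_p\in p\Z_p$, and she deletes it. At the other turns she makes default moves. The limit point is integral at almost all primes, and hence lies in $F$. The same argument applies to $F'$.

Against $F\cap F'$, Bob starts with $\ball(0,r_0)$ and uses the radii $r_i=\beta^ir_0$. He chooses $r_0<1$ so that the sequence $\log(p_kr_0)/\log\beta$ has a non-zero limit point modulo $1$. For infinitely many $k$ there is then a turn $i$ with
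\[
r_{i+1}<1/q_k<1/p_k<r_i ,
\]
and for large $k$ these turns are distinct. At such a turn, choose $p\in\{p_k,q_k\}$ different from the place of Alice's cylinder. The projection of $B_i$ at $p$ is $\Z_p$. Unless Alice has already lost, Bob has a legal ball of radius $r_{i+1}$. It stays legal when the $p$-coordinate of its centre is changed to $0$, and it then forces $x_p\in p\Z_p$. So the limit point is not in $F\cap F'$.
\end{proof}

\section{Non-dense orbits of affine maps}\label{S:orbits}

We first show that, at a suitable scale, the set where a character is close to a given value lies in a single narrow cylinder. In~\cite{Sin,CH} one acts at a place where the relevant multiplier is largest. Here the contributions of different places to~\eqref{E:pair} may cancel, so we use the real place unless its contribution is negligible.

\begin{lemma}\label{L:char}
Let $S\ni\infty$ be a finite set of places and let $\Lambda\ge1$. There is $\delta>0$ with the following property. Suppose that $\xi\in R^n$ has height $h>\Lambda$ and that $|\xi|_p\le1$ for $p\notin S$. Then there are $v\in S$ and $\rho\in\{1/(8h),\Lambda/h\}$ such that, for every $t\in\T$ and every closed ball $B\subset X$ of radius at most $\rho$, the set
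\[
\{z\in B\mid\|\pair{\xi}{z}-t\|<\delta\}
\]
lies in a cylinder at $v$ of radius $\rho/\Lambda$.
\end{lemma}

\begin{proof}
Choose $Q\in\N$ with $|Q|_p\le1/(p\Lambda)$ for all primes $p\in S$. Put $\eta=1/(8Q\Lambda)$ and $\delta=\eta/(16\Lambda)$. Let $u$ be the difference of two points of the set in question. Then
\[
|u_\infty|_\infty\le2\rho,\qquad|u_p|_p\le p\rho\quad(p\in\cP),\qquad\|\pair{\xi}{u}\|<2\delta .
\]
It suffices to choose $v$ and $\rho$, depending only on $\xi$, so that these inequalities imply $|\xi u_v|_v/|\xi|_v<w_v\rho/\Lambda$.

Suppose first that $|\xi|_\infty\ge\eta h$. Take $v=\infty$ and $\rho=1/(8h)$. For every $p\in\cP$ we have $|\xi u_p|_p\le p/8$, so $\xi u_p\in\Z_p$. Thus $\pair{\xi}{u}=\xi u_\infty$ modulo $1$. Since $|\xi u_\infty|\le1/4$, it follows that $|\xi u_\infty|<2\delta$, and
\[
|\xi u_\infty|/|\xi|_\infty<2\delta/(\eta h)=\rho/\Lambda .
\]

Suppose next that $|\xi|_\infty<\eta h$. Then $h=|\xi|_q$ for a prime $q\in S$. Take $v=q$ and $\rho=\Lambda/h<1$. For $p\notin S$ both $\xi$ and $u_p$ are integral. For $p\in S$ we have $|\xi u_p|_p\le p\Lambda$, so $Q\xi u_p\in\Z_p$. Therefore $\sigma=\sum_p\{\xi u_p\}_p$ belongs to $Q^{-1}\Z/\Z$. On the other hand,
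\[
\|\sigma\|\le\|\pair{\xi}{u}\|+|\xi u_\infty|<2\delta+2\eta\Lambda<1/Q .
\]
Hence $\sigma=0$. As $\Q/\Z$ is the direct sum of its primary components, each term of $\sigma$ vanishes. In particular $|\xi u_q|_q\le1$, and $|\xi u_q|_q/|\xi|_q\le1/h<q\rho/\Lambda$.
\end{proof}

Call a sequence $(\xi_k)$ of non-zero characters \emph{sparse} if its denominators involve only finitely many primes, and the number of $k$ with $h(\xi_k)\in[t,2t]$ is bounded independently of $t$. The heights then tend to infinity.

\begin{proposition}\label{P:sparse}
Let $(\xi_k)$ be sparse and let $g_k:\Sigma\to\T$ be an equicontinuous sequence of maps. Then the set
\[
\{x\mid\liminf_{k\to\infty}\|\pair{\xi_k}{x}-g_k(x)\|>0\}
\]
is tame. Moreover, $\{x\mid\pair{\xi}{x}\ne t\}\in\cW$ for every $\xi\ne0$ and $t\in\T$.
\end{proposition}

\begin{proof}
Let $S$ consist of $\infty$ and the primes in the denominators, and let $D_0$ bound the number of $k$ with $h(\xi_k)\in[t,2t]$. Given $\Lambda$, take $\delta$ from Lemma~\ref{L:char}. Discard the finitely many $k$ with $h(\xi_k)\le\Lambda$, and let $v_k,\rho_k$ be given by that lemma for the others. Then $\rho_k\to0$, and (T1) holds with $D=2D_0$ whatever the value of $\Lambda$.

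As $\Sigma$ is compact, the $g_k$ are uniformly equicontinuous. After discarding finitely many more indices, we may assume that on any ball of radius at most $\rho_k$ the map $g_k$ stays within $\delta/2$ of its value at the centre. The sets
\[
O_k=\{x\mid\|\pair{\xi_k}{x}-g_k(x)\|<\delta/2\}
\]
then satisfy (T2) by Lemma~\ref{L:char}, and (T3) is clear.

For the last claim take $\xi_k=2^k\xi$ and $g_k=2^kt$. This sequence is sparse, because its height is $2^k|\xi|_\infty$ for large $k$. The resulting tame set is disjoint from $\{\pair{\xi}{x}=t\}$.
\end{proof}

From now on, $Ax=Mx+a$ is an affine transformation. We use Kronecker's theorem in the following form: if a non-zero algebraic number $\alpha$ is not a root of unity, then $|\alpha|>1$ for some absolute value on $\Q(\alpha)$, archimedean or not.

\begin{lemma}\label{L:growth}
If $\xi$ is expanding for $A$, then $(\xi M^k)_{k\ge0}$ is sparse.
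\end{lemma}

\begin{proof}
Let $S$ consist of $\infty$ and the primes in the denominators of $\xi$ and $M$. Let $W$ be the rational span of the $\xi M^k$. It has a basis $\xi M^i$, $0\le i<\dim W$. Since $(\xi M^i)M^k=(\xi M^k)M^i$, the operator norm of $M^k$ on $W\otimes\Q_v$ is comparable to $|\xi M^k|_v$, uniformly in $k$.

Let $\lambda_v>0$ be the $v$-adic spectral radius of $M$ on $W$. The entries of the $k$-th power of a Jordan block are $\binom ki\alpha^{k-i}$. So this operator norm is comparable to $\lambda_p^k$ if $v=p$, and to $(k+1)^s\lambda_\infty^k$ for some $s\ge0$ if $v=\infty$. For primes outside $S$ the spectral radius is at most $1$. Hence Kronecker's theorem gives $\lambda=\max_{v\in S}\lambda_v>1$, and $h(\xi M^k)$ is comparable to $(k+1)^{s'}\lambda^k$ for some $s'\ge0$. Thus there is $c>0$ with $h(\xi M^{k+l})\ge c\lambda^lh(\xi M^k)$ for all $k,l\ge0$, which proves the lemma.
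\end{proof}

The converse direction rests on Weyl's theorem~\cite{Wey}: the values at $k=1,2,\dots$ of a real polynomial with an irrational non-constant coefficient are equidistributed modulo $1$. The argument is the classical one for unipotent affine maps (cf.~\cite{Hah,HP}).

Fix $m\ge1$ such that $\alpha^m=1$ for every eigenvalue $\alpha$ of $M$ which is a root of unity. Write $N=M^m-I$ and $A^mx=x+Nx+b$. The characters which are not expanding form the $M$-invariant group
\begin{equation}\label{E:Gamma}
\Gamma=\{\xi\in R^n\mid\xi N^n=0\}.
\end{equation}
Let $\Omega_A$ be the set of $x$ for which $\pair{\xi N}{A^sx}+\pair{\xi}{b}$ is rational for some $0\le s<m$ and some $\xi\in R^n$ with $\xi N\ne0$. It is a countable union of level sets of the non-zero characters $\xi NM^s$.

\begin{lemma}\label{L:weyl}
Let $H$ be a closed subgroup such that $H^\perp\subset\Gamma$ and $H^\perp$ contains no non-zero periodic character. Then the image of $(A^kx)_{k\ge0}$ in $\Sigma/H$ is equidistributed for every $x\notin\Omega_A$. If $MH\subset H$, this holds for every $x\in\Sigma$.
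\end{lemma}

\begin{proof}
Let $\xi\in H^\perp$ be non-zero, let $0\le s<m$ and put $z=A^sx$. By the binomial theorem,
\[
\pair{\xi}{A^{mk}z}=\pair{\xi}{z}+\sum_{i=1}^n\binom ki c_i,\qquad c_i=\pair{\xi N^i}{z}+\pair{\xi N^{i-1}}{b}.
\]
By Weyl's theorem and Weyl's criterion on $\Sigma/H$, it is enough to find an irrational $c_i$ for each such $\xi$ and $s$.

If $\psi\in H^\perp$ is non-zero and $\psi N=0$, then $A^m$ adds the constant $\pair{\psi}{b}$ to the value of $\psi$. This constant is irrational because $\psi$ is not periodic. So $c_1$ is irrational if $\xi N=0$. If $\xi N\ne0$ and $x\notin\Omega_A$, then $c_1$ is irrational by the definition of $\Omega_A$.

Finally, suppose $MH\subset H$, and take the largest $i$ with $\psi=\xi N^{i-1}\ne0$. Then $\psi\in H^\perp$ and $\psi N=0$, so $c_i=\pair{\psi}{b}$ is irrational for every $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
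(1) By Theorem~\ref{Th:game}, it suffices to show that $E(A,Z)\in\cW$ for each admissible pair. Write $Z=y+H$ and let $\xi\in H^\perp$ be non-zero and periodic or expanding. Put $\xi_k=\xi M^k\ne0$ and $t_k=\pair{\xi}{y-A^k0}$. Then
\[
\pair{\xi}{A^kx}-\pair{\xi}{y}=\pair{\xi_k}{x}-t_k .
\]
Since $\xi$ is constant on $Z$,
\begin{equation}\label{E:incl}
E(A,Z)\supset\{x\mid\inf_{k\ge0}\|\pair{\xi_k}{x}-t_k\|>0\}.
\end{equation}
By Proposition~\ref{P:sparse}, the set where $\pair{\xi_k}{x}\ne t_k$ for all $k$ belongs to $\cW$. If $\xi$ is periodic, this set equals the right side of~\eqref{E:incl}. If $\xi$ is expanding, we obtain the right side by intersecting it with the set where the lower limit is positive. That set is tame by Lemma~\ref{L:growth} and Proposition~\ref{P:sparse}.

(2) If $(A,y+H)$ is not admissible, Lemma~\ref{L:weyl} applies to $H$. The orbit closure of any $x\notin\Omega_A$ is compact and has dense image in $\Sigma/H$, so it meets $y+H$. Thus $E(A,Z)\subset\Omega_A$. The gauge function $f(r)=r^{-1/2}V(r)$, for small $r$, has $\kappa(f)=1/2$. So $\cH^f(\Omega_A)=0$ by Lemma~\ref{L:thin}. By Proposition~\ref{P:lower} below, whose proof is independent of this section, no subset of $\Omega_A$ is CAW.

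(3) If $(A,\{y\})$ is admissible, then $E(A,\{y\})$ is non-empty by (1), so $A$ is not minimal. If it is not admissible, Lemma~\ref{L:weyl} with $H=\{0\}$ shows that every orbit is dense.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
We check that every non-zero character is periodic or expanding for each $A_j$. If the linear part has no root of unity as an eigenvalue, all are expanding. There remain the cases $n=1$, $M=\pm1$. If $M=-1$, then $A_j^2$ is the identity. If $A_j$ is a non-minimal translation by $a$, then Theorem~\ref{Th:main}(3) gives $\xi\ne0$ with $\pair{\xi}{a}$ rational. Any two non-zero elements of $R$ have a common non-zero integer multiple, so all characters are then periodic.

Now apply Theorem~\ref{Th:main}(1) to the countably many pairs $(A_j,y+\ker\xi)$ with $y\in Y\cup\{0\}$ and $\xi\ne0$. Every proper closed subgroup lies in some $\ker\xi$. A periodic point of $B$ lies in one of the proper closed subgroups $\ker(B^m-I)$.
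\end{proof}

The targets may also move, and may depend on the starting point. For expanding maps of the interval and their products, such sets are studied by Huang, Li, Wang and Yuan~\cite{HLWY}. They attribute the use of equicontinuous targets, for $\beta$-transformations and the Gauss map, to independent work of Lambert et al.

\begin{theorem}\label{Th:moving}
For each $j\in\N$, let $A_j$ be an affine transformation whose linear part has an eigenvalue other than a root of unity, and let $(g_{j,k})_{k\ge0}$ be an equicontinuous sequence of maps $\Sigma\to\Sigma$. Then
\[
\{x\mid\liminf_{k\to\infty}d(A_j^kx,g_{j,k}(x))>0\text{ for all }j\}
\]
belongs to $\cW$, and so is CAW with winning dimension $1/3$.
\end{theorem}

\begin{proof}
Fix $j$, let $M$ be the linear part of $A_j$, and choose an expanding character $\xi$. Apply Proposition~\ref{P:sparse} to $\xi M^k$ and the maps $x\mapsto\pair{\xi}{g_{j,k}(x)-A_j^k0}$. On the resulting tame set, $\liminf_k\|\pair{\xi}{A_j^kx-g_{j,k}(x)}\|>0$. The continuity of $\xi$ gives the required inequality for this $j$.
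\end{proof}

\begin{remark*}
Every compact connected abelian group $G$ of finite dimension $n\ge1$ is a quotient $\Sigma/H$ of the full solenoid, since its dual is a subgroup of $\Q^n$ of full rank. A surjective affine map of $G$ lifts to an affine transformation $A$ with $MH\subset H$. If the map on $G$ is not minimal, Lemma~\ref{L:weyl} shows that all the pairs $(A,y+H)$ are admissible. Hence the points of $G$ whose orbit closures under countably many such maps miss a given countable set have a CAW preimage in $\Sigma$.
\end{remark*}

\section{Sizes of the exceptional sets}\label{S:size}

For finite $\cP$ and $n=1$, CAW sets are strong winning~\cite[Proposition~5.1]{Sin}. The case of the full solenoid is left open there. The implication fails for every infinite $\cP$, even for the sets in our main theorem.

\begin{proposition}\label{P:schmidt}
Let $n=1$, let $\cP$ be infinite and put $A_px=x/p$. The CAW set $\bigcap_{p\in\cP}E(A_p,\{0\})$ is neither Schmidt winning nor strong winning.
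\end{proposition}

\begin{proof}
Given $\alpha\in(0,1)$, choose $p\in\cP$ with $p>2/\alpha$ and put $\beta=1/(\alpha p)<1/2$. Bob opens Schmidt's $(\alpha,\beta)$-game with $\ball(0,2\beta)$. His $i$-th ball has radius $2\beta p^{-i}$ and Alice's reply has radius $2p^{-i-1}$. Both radii lie in $[p^{-i-1},p^{-i})$, so the two balls project onto the same coset of $p^i\Z_p$. Thus Bob alone chooses the digits of the coordinate $x_p\in\Z_p$ of the limit point $x$.

Suppose that his current ball has radius $r$. Its non-archimedean part is a coset of $K_r$ in $\prod_q\Z_q$, and so contains an integer $s$. Choose $k$ with $p^{-k}(1+|s|)\le r$. Bob follows the $p$-adic digits of $s$ until he has ensured that $|x_p-s|_p\le p^{-k}r$. We have $|x_\infty|\le1$, and division by $p$ is an isometry of $\Q_q$ for primes $q\ne p$. Therefore
\[
d\big(p^{-k}x,\Delta(p^{-k}s)\big)\le r .
\]
He repeats this procedure indefinitely. As $r\to0$, the $A_p$-orbit closure of the image of $x$ contains $0$, and he wins.

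A winning strategy for Alice in the strong $(\alpha,\alpha\beta)$-game would give one in the $(\alpha,\beta)$-game: she shrinks each of her balls concentrically to $\alpha$ times the radius of Bob's. So the set is not strong winning either.
\end{proof}

\subsection{Incompressibility}

When $\cP$ is infinite, the incompressibility statement in~\cite{Sin} is limited to translations. For members of $\cW$, which include the sets $F$ of Theorem~\ref{Th:main}, all rational affine maps can be allowed.

\begin{proposition}
Let $F\subset X$ belong to $\cW$, and let $\Psi_i(x)=M_ix+a_i$ with $M_i\in\mathrm{GL}_n(\Q)$ and $a_i\in X$. Then $\bigcap_{i\in\N}\Psi_i^{-1}F\in\cW$.
\end{proposition}

\begin{proof}
It suffices to treat one map $\Psi$ and a tame set $F$. Let $\lambda\ge1$ bound the operator norms of the linear part and of its inverse at all places. Then $\Psi$ maps a ball of radius $r$ into one of radius $\lambda r$. The preimage of a cylinder of radius $\varepsilon$ lies in a cylinder of radius $\lambda\varepsilon$ at the same place. Given $\Lambda$, take $O_k,v_k,\rho_k$ for $F$ and $\lambda^2\Lambda$. Then $\Psi^{-1}O_k,v_k,\rho_k/\lambda$ satisfy (T1)--(T3) for $\Psi^{-1}F$ and $\Lambda$, with the same $S$ and $D$.
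\end{proof}

\subsection{Hausdorff dimension and measures}

The lower bound holds for all CAW sets. As in~\cite[Theorem~6]{Sch} and~\cite{Sin}, we build a tree from Bob's replies to a winning strategy. To obtain a sharp bound we show that only a fixed proportion of the volume is lost at each step, however many primes are involved.

\begin{proposition}\label{P:lower}
If $F\subset\Sigma$ is CAW, $U\subset\Sigma$ is open and non-empty, and $\kappa(f)>0$, then $\cH^f(F\cap U)=\infty$.
\end{proposition}

\begin{proof}
Choose $\varepsilon>0$ with $f(r)\ge r^{-2\varepsilon}V(r)$ for small $r$. We work in a ball $B_0\subset X$ of radius $r_0<1/4$ which projects isometrically into $U$. Let $\beta$ be small, fix a winning strategy for Alice, and put $r_k=\beta^kr_0$.

Suppose that Bob's ball is $B=\ball(x,r)$ with $r=r_k$. Call a ball of radius $\beta r$ inside $B$ a \emph{candidate} if its real centre lies in $x_\infty+3\beta r\Z^n$, within distance $r/2$ of $x_\infty$. Its non-archimedean part may be any of the $[K_r:K_{\beta r}]$ cosets of $K_{\beta r}$ in that of $B$. The candidates are pairwise disjoint. For small $\beta$ their number is at least
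\[
2c\beta^{-n}[K_r:K_{\beta r}]=2cV(r)/V(\beta r),
\]
where $c\in(0,1)$ depends only on $n$.

Alice's cylinder meets at most half of the candidates. If it is real, it meets a proportion $O_n(\beta)$ of them. If it is at a prime, its non-archimedean part is a coset of a subgroup. Among the cosets of $K_{\beta r}$ under consideration, those which meet it therefore form either the empty set or a translate of a subgroup of $K_r/K_{\beta r}$. This subgroup is proper, because a winning strategy leaves Bob a legal move. So its index is at least two.

Let Bob choose at each turn uniformly at random among the candidates which miss the cylinder. The limit point always projects into $F\cap U$. Its distribution $\mu$ gives mass at most $c^{-k}V(r_k)/V(r_0)$ to each ball at level $k$ of the resulting tree, and has no atoms. We may assume that $\beta$ was chosen with $\beta^\varepsilon\le c$.

Let $Y$ be a set of diameter $\rho\in[r_{k+1},r_k)$. The balls of level $k+1$ which meet $Y$ are disjoint, and all lie in one translate of $\{|z_\infty|_\infty\le3\rho\}\times K_\rho$. Comparing Haar measures, we see that there are at most $3^nV(\rho)/V(r_{k+1})$ of them. Also $c^{-k}\le(r_0/r_k)^\varepsilon\le\rho^{-\varepsilon}$. So for small $\rho$ the outer measure of $Y$ satisfies
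\[
\mu(Y)\le\frac{3^nc^{-k-1}V(\rho)}{V(r_0)}\le C\rho^{-\varepsilon}V(\rho)\le C\rho^\varepsilon f(\rho),
\]
with $C$ independent of $Y$. Any countable cover of $F\cap U$ by sets of diameters $\rho_i\le\delta$, with $\delta$ small, thus has $\sum_if(\rho_i)\ge C^{-1}\delta^{-\varepsilon}$. Let $\delta\to0$.
\end{proof}

\begin{corollary}
If $\cP$ is any infinite set of primes, then every CAW set has infinite Hausdorff dimension.
\end{corollary}

\begin{proof}
For each finite $S\subset\cP$ we have $L(r)\ge\prod_{p\in S}(pr)^{-1}$. So every power $f(r)=r^s$, $s>0$, has $\kappa(f)=\infty$.
\end{proof}

For the upper bound, fix $Ax=Mx+a$. Let $G\subset\Sigma$ be the common kernel of the characters in the group $\Gamma$ of~\eqref{E:Gamma}. Then $MG\subset G$ and $G^\perp=\Gamma$. Let $\nu_G$ be the Haar probability measure on $G$.

\begin{lemma}\label{L:indep}
For each $\delta>0$ there are $q\in\N$ and $\theta\in(0,1)$ with the following property. If $I$ is a finite set of non-negative integers, all congruent modulo $q$, and $z_k\in G$ for $k\in I$, then
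\[
\nu_G\{u\in G\mid d(M^ku,z_k)\ge\delta\text{ for all }k\in I\}\le\theta^{|I|}.
\]
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem there is a trigonometric polynomial $\varphi\ge0$ on $G$, with integral $\theta\in(0,1)$, such that $\varphi(u)\ge1$ whenever $d(u,0)\ge\delta$. Let $\Xi\subset R^n/\Gamma$ be its finite set of frequencies. The measure in question is at most
\[
\int_G\prod_{k\in I}\varphi(M^ku-z_k)\,d\nu_G(u).
\]
This integral equals $\theta^{|I|}$ provided that $\sum_{k\in I}\xi_kM^k\ne0$ whenever the $\xi_k\in\Xi$ are not all zero. We show that this holds if $q$ is large.

The group $R^n/\Gamma$ embeds in $W=\Q^n/\Q\Gamma$, on which no eigenvalue of $M$ is zero or a root of unity. Take a composition series $0=W_0\subset\dots\subset W_l=W$ of this $\Q[M]$-module. Identify each $W_i/W_{i-1}$ with a number field $\Q(\alpha_i)$, on which $M$ acts as multiplication by $\alpha_i$. By Kronecker's theorem we can fix an absolute value on this field with $|\alpha_i|>1$. The non-zero images of elements of $\Xi\cap W_i$ have absolute values in some interval $[c_1,c_2]$, with $c_1>0$ and $c_2$ independent of $i$.

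Given the $\xi_k$, take the least $i$ such that all of them lie in $W_i$. Their images in $\Q(\alpha_i)$ are not all zero. Let $k_0$ be the largest index with a non-zero image. The image of $\sum_k\xi_kM^k$ has absolute value at least
\[
|\alpha_i|^{k_0}\Big(c_1-\frac{c_2}{|\alpha_i|^q-1}\Big).
\]
This is positive once $q$ is large enough in terms of $\Xi$ and $M$.
\end{proof}

\begin{proposition}\label{P:upper}
Let $Z=y+H$, and suppose that $H^\perp$ contains no non-zero character periodic for $A$. Then $E(A,Z)$ is covered by countably many thin sets.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:thin}, $\Omega_A$ is a countable union of thin sets. Since $(H+G)^\perp=H^\perp\cap\Gamma$, Lemma~\ref{L:weyl} applies to $H+G$. So the orbit of any $x\notin\Omega_A$ visits the open $\delta$-neighbourhood of $Z+G$ with positive lower frequency, for every $\delta>0$. It follows that $E(A,Z)\setminus\Omega_A$ is covered by the sets $Y=Y_{\delta,s}$, with $\delta>0$ rational and $s\in\N$, defined by the two conditions
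\begin{gather*}
d(A^kx,Z)\ge4\delta\quad\text{for all }k\ge0,\\
\#\{0\le k<T\mid d(A^kx,Z+G)<\delta\}\ge T/s\quad\text{for all integers }T\ge s .
\end{gather*}
We show that each such $Y$ is thin.

Take $q$ and $\theta$ from Lemma~\ref{L:indep}, and let $\lambda\ge2$ be a Lipschitz constant for $A$. For small $r$, let $T\ge s$ be the largest integer with $\lambda^Tr\le\delta$. Every $x\in Y^{(r)}$ satisfies $d(A^kx,Z)\ge3\delta$ for all $k<T$, and $d(A^kx,Z+G)<2\delta$ for at least $T/s$ values of $k<T$.

Fix $x\in Y^{(r)}$. From the latter values of $k$ select a set $I$ lying in one residue class modulo $q$, with $|I|\ge T/(sq)$. For $k\in I$ choose $z_k\in G$ with $d(A^kx+z_k,Z)<2\delta$. If $u\in G$ and $x+u\in Y^{(r)}$, then the point $A^k(x+u)=A^kx+M^ku$ is at distance at least $3\delta$ from $Z$. Hence $d(M^ku,z_k)\ge\delta$ for all $k\in I$.

By Lemma~\ref{L:indep}, $Y^{(r)}$ meets each coset of $G$ in a set of relative measure at most $\theta^{T/(sq)}$. Integrating over the cosets gives $\nu(Y^{(r)})\le\theta^{T/(sq)}$. As $T=\log(1/r)/\log\lambda+O(1)$, this is $O(r^c)$ for some $c>0$.
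\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:measure}]
If $H_j^\perp$ contains a non-zero periodic character, then by~\eqref{E:incl} the complement of $E(A_j,Z_j)$ lies in finitely many level sets of non-zero characters, and is null. If this holds for all $j$, then $F$ has full measure.

Otherwise Proposition~\ref{P:upper} applies to some pair $(A_j,Z_j)$, and $F$ is covered by countably many thin sets. By Lemma~\ref{L:thin}, $\cH^f(F)=0$ whenever $\kappa(f)\le0$. If $\kappa(f)>0$, then Theorem~\ref{Th:main}(1) and Proposition~\ref{P:lower} give $\cH^f(F\cap U)=\infty$.
\end{proof}

\end{document}
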